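\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Otil}{\widetilde{O}}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Cover}{\textup{\textsc{Cover}}}
\newcommand{\F}{\mathrm{F}}

\begin{document}

\title{Dynamic $(1+\epsilon)$-Approximate Positive Semi-definite Programming:\\ Restricting Updates in Near-Linear Total Time}
\author{Claude}
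\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show how to maintain $(1+\eps)$-approximate solutions of the covering semi-definite program $\min\{\Tr Y : \ip{A_i}{Y}\ge b_i \ \forall i,\ Y\succeq0\}$ and of its dual under \emph{restricting} updates. An update subtracts a positive semi-definite matrix from some $A_i$, raises some $b_i$, or inserts a new constraint. The number of constraints is arbitrary and the matrices need not commute. Against an oblivious adversary the total time is $\Otil(N\eps^{-6}\log 2\kappa)$, where $N$ counts the non-zeros in the input and in all updates, and $\kappa$ is the factor by which the optimum grows. The adversary may even watch the dual solution and its value.

Such a bound was known for diagonal matrices (Bhattacharya, Kiss and Saranurak) and for one constraint (Adil and Saranurak). The latter authors asked about general programs and left open even the case of two constraints.

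The algorithm does not maintain a matrix exponential. It sends each constraint through a cascade of least-mean-squares filters, and a constraint enters each filter at most once, however often it is updated.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

Positive semi-definite programs (SDPs) are the matrix analogue of packing and covering linear programs (LPs). They serve as subroutines in fast algorithms for spectral sparsification~\cite{LS17}, robust mean estimation~\cite{CDG19} and robust principal component analysis~\cite{JLT20}. For positive semi-definite (psd) matrices $A_i\in\R^{n\times n}$ and numbers $b_i>0$, the standard primal--dual pair is
\begin{align}
 &\min\ \Tr Y \quad\text{s.t.}\quad \ip{A_i}{Y}\ge b_i\ \text{ for all } i,\quad Y\succeq 0, \label{eq:cover}\tag{P}\\
 &\max\ b^\top y \quad\text{s.t.}\quad \textstyle\sum_i y_iA_i\preceq I,\quad y\ge 0. \label{eq:pack}\tag{D}
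\end{align}
Following~\cite{AS24}, we call \eqref{eq:cover} a covering SDP. (Its dual \eqref{eq:pack} is often called a packing SDP.) A fixed instance can be solved to within a factor $1+\eps$ in near-linear time~\cite{PTZ16,ALO16,JLT20}. Much less is known when the instance changes.

If all the matrices are diagonal, then \eqref{eq:cover} is a covering LP. Bhattacharya, Kiss and Saranurak~\cite{BKS23} maintain $(1+\eps)$-approximate solutions of such LPs in near-linear total time, provided that all updates are \emph{restricting} (they shrink the feasible region) or all are \emph{relaxing}. They also show that, under SETH, mixing the two kinds of updates or asking for worst-case bounds makes recomputation from scratch essentially optimal. So the right goal for SDPs is an amortized bound for monotone updates.

Adil and Saranurak~\cite{AS24} took the first step beyond the diagonal case. With one constraint, \eqref{eq:cover} is the maximum eigenvalue problem, and they solve it under updates $A\gets A-vv^\top$ in near-linear total time against an oblivious adversary. They identify \eqref{eq:cover} as the class of SDPs for which polylogarithmic overhead can be hoped for, and pose it as an open problem \cite[Section~5 and Appendix~A]{AS24}. They also explain why the method used for LPs does not carry over. Matrix multiplicative weights works with the exponential of a weighted sum of the constraints, and a cheap update of this exponential relies on $e^{A+B}=e^Ae^B$. This identity already fails for two constraints, even if one of them is diagonal.

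Other lines of work do not fill the gap. Sketched versions of matrix multiplicative weights~\cite{AK07,CDST19} multiply by the whole accumulated matrix in every round, so a round can cost as much as reading the instance. Online algorithms for SDPs~\cite{EKN16,NTU26} treat different programs, and aim at competitive ratios for irrevocable decisions rather than at update time. The following question has therefore remained open.

\begin{center}
\emph{Can a covering SDP with many non-commuting constraints be kept nearly optimal under restricting updates, in roughly the time needed to read the updates?}
\end{center}

We answer it affirmatively. In the formal statement, each input matrix is a psd matrix given either by its non-zero entries, or as $VV^\top$ by the non-zero entries of $V$. Its \emph{size} is one plus the number of entries listed. A change of some $b_i$ has size one.

\begin{problem}[Covering SDP under Restricting Updates]\label{prob:main}
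The input consists of a dimension $n\ge2$, an accuracy $\eps\in(0,1]$, a non-empty set of constraints $(A_i,b_i)$, and an online sequence of updates of the following kinds:
\begin{enumerate}[(U1),itemsep=0pt]
\item $A_i\gets A_i-\Delta$ for a psd matrix $\Delta$;
\item increase $b_i$;
\item insert a new constraint $(A_i,b_i)$.
\end{enumerate}
Every $A_i$ is promised to remain psd and non-zero. The task is to maintain a matrix $Q$ and a vector $y$ such that, at all times, $Y=QQ^\top$ is feasible for \eqref{eq:cover}, $y$ is feasible for \eqref{eq:pack}, and
\[
\Tr Y\le(1+\eps)\,b^\top y .
\]
\end{problem}

By weak duality, both solutions are then within a factor $1+\eps$ of the optimum $\OPT$ of \eqref{eq:cover}.

\subsection{Our Results}

Let $N$ be a given upper bound on $n$ plus the total size of the initial constraints and of all updates. Let $\kappa\ge1$ be the ratio of the final optimum to the initial one; the algorithm need not know $\kappa$. The notation $\Otil$ hides factors polynomial in $\log N$.

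\begin{theorem}\label{thm:main}
For $\eps\ge 1/N$, there is a randomized algorithm that solves Problem~\ref{prob:main} against an oblivious adversary, with probability at least $1-1/N$, in total time
\[
\Otil\left(\frac{N\log 2\kappa}{\eps^{6}}\right).
\]
The vector $y$ and the matrix $Q$, which has $O(\eps^{-2}\log N)$ columns, are stored explicitly. The same guarantees hold if the adversary chooses each update after seeing all previous values of $y$.
\end{theorem}

The running time does not depend on the width of the program or on the ranks of the matrices, and it depends on the number of constraints only through $N$. For fixed $\eps$ and polynomially bounded $\kappa$, it is optimal up to logarithmic factors. The last sentence of the theorem says that the program \eqref{eq:pack}, and with it the optimal value, can be maintained against an \emph{adaptive} adversary. Only $Q$ has to be hidden.

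For one constraint, $\kappa=\lambda_{\max}(A_{\rm start})/\lambda_{\max}(A_{\rm end})$ is the same ratio that appears in the bound of~\cite{AS24}, and by averaging some column of $Q$ is a $(1+\eps)$-approximate maximum eigenvector. In that special case~\cite{AS24} has a better dependence on $\eps$. In the diagonal case so does~\cite{BKS23}, whose algorithm is also deterministic. We have not tried to optimize the powers of $1/\eps$ and $\log N$.

The objective may also be a general matrix $C$ that grows over time. As observed in~\cite{AS24}, even the static problem then includes approximating $\lambda_{\min}(C)$, so we allow the running time to depend on the condition number.

\begin{theorem}\label{thm:cost}
Replace $\Tr Y$ by $\ip{C}{Y}$ in \eqref{eq:cover} and in Problem~\ref{prob:main}, and replace $I$ by $C$ in \eqref{eq:pack}. In addition to \textup{(U1)--(U3)}, allow updates $C\gets C+\Delta$ with $\Delta\succeq0$, and count $C$ in $N$. Suppose that $I\preceq C\preceq\chi I$ at all times, for a given $\chi\le N$. Then Theorem~\ref{thm:main} holds with total time $\Otil(N\chi^5\eps^{-6}\log2\kappa)$, with $Y$ maintained as an explicit scalar times $QQ^\top$.
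\end{theorem}

\subsection{Techniques and Their Origins}

The new component is a data structure that we call a \emph{cascade} (Lemma~\ref{lem:halving}). It receives decreasing psd matrices whose sum has bounded norm. It covers some of them cheaply and releases the others, and the sum of the released matrices obeys half the original bound. Its layers run the least-mean-squares (LMS) rule of Widrow and Hoff~\cite{WH60}, with the predictions of one layer used as the labels of the next.

The analysis of the cascade uses two known tools. One is the energy inequality behind the $H^\infty$-optimality of LMS, due to Hassibi, Sayed and Kailath~\cite{HSK96}; see also~\cite{CLW96}. The other is the dyadic decomposition from the Rademacher--Menshov inequality. Price and Xun~\cite{PX24} used a maximal inequality of this type, together with a bound on increments similar to our \eqref{eq:increment}, to control the trajectory of Oja's algorithm. Discarding matrices in order to reduce the norm of their sum is familiar from the static filters of robust statistics, e.g.~\cite{DHL19}.

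A chain of cascades gives a polylogarithmic approximation. We sharpen it to $1+\eps$ by multiplicative weights, as has been done for matchings~\cite{AG11}. That step uses the Schatten-norm potential and the Lieb--Thirring inequality as in static solvers~\cite{ALO16,JLT20}, and Gaussian sketches as in~\cite{AK07}. It also uses the observation of~\cite{BKS23} that restricting updates do not invalidate earlier steps of multiplicative weights.

\paragraph{Organization.}
Section~\ref{sec:prelims} fixes notation and records the standard facts that we use. Section~\ref{sec:alg} contains the algorithm and the proof of Theorem~\ref{thm:main}. Section~\ref{sec:cost} proves Theorem~\ref{thm:cost}, and Section~\ref{sec:open} lists what remains open. Two routine proofs are in Appendix~\ref{sec:omitted}.

\section{Preliminaries}\label{sec:prelims}

We write $\ip{A}{B}=\Tr(A^\top B)$. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_\F$, and $\|M\|_p=(\Tr M^p)^{1/p}$ for $M\succeq0$. For $B\succeq0$ and a matrix or vector $W$ with $n$ rows, define the seminorm
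\[
\|W\|_B^2=\Tr(W^\top BW)=\ip{B}{WW^\top}.
\]
If $0\preceq B'\preceq B$, then $\|W\|_{B'}\le\|W\|_B$ and $\|B'\|_p\le\|B\|_p$.

Real arithmetic, square roots and Gaussian samples have unit cost. All accuracy parameters are at least $N^{-O(1)}$. A statement holds \emph{with high probability} (w.h.p.) if, for every constant $a$, the hidden constants can be chosen so that it fails with probability at most $N^{-a}$. Hence we may take union bounds over $N^{O(1)}$ such statements.

All our data structures take input of the following form.

\begin{definition}[Shrinking matrices and streams]\label{def:stream}
A \emph{shrinking matrix} is a time-varying matrix stored as
\[
B=\gamma\,(B^0-\Delta_1-\dots-\Delta_t)+\gamma' E,
\]
where $\gamma,\gamma'\ge0$, the matrices $B^0,\Delta_j,E$ are psd input matrices, and the expression in parentheses is psd. An \emph{update} may append a new $\Delta_j$ and may decrease $\gamma$ and $\gamma'$. The size $s(B)$ is the total size of this representation, and $\supp(B)$ is the set of indices of the non-zero rows of $B^0$ and $E$.

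A \emph{stream} is a sequence of \emph{events}, each of which creates a shrinking matrix or updates an existing one. Its size is $n$ plus the total size of the data in its events, where each event counts for at least one.
\end{definition}

The term $\gamma'E$ is needed only in Section~\ref{sec:cost}. A shrinking matrix can only decrease in the order $\preceq$. When we state a guarantee for a stream, the stream is fixed independently of the coins of the data structure, and the guarantee holds after all events simultaneously. It therefore remains valid if the run is cut off at a time that does depend on those coins.

\begin{lemma}[Access to Shrinking Matrices]\label{lem:access}
Let $B$ be a shrinking matrix, and suppose that we are given the rows in $\supp(B)$ of a matrix $W\in\R^{n\times k}$. Then $BW$ vanishes outside these rows and can be computed in time $\Otil(k\,s(B))$. For fixed $W$, the numbers $\|W\|_B^2$ and $\Tr B$ can be computed in the same time, and maintained in time $\Otil(k)$ per unit of update size.
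\end{lemma}
\begin{proof}
Since $0\preceq\Delta_j\preceq B^0$, each $\Delta_j$ vanishes outside the rows and columns in $\supp(B)$. Also $|\supp(B)|=O(s(B))$. All three quantities are linear in $B$, so we evaluate them term by term, keeping $\gamma$ and $\gamma'$ as separate factors.
\end{proof}

A \emph{$k$-sketch} is a matrix with $k$ columns and independent $\mathcal N(0,1/k)$ entries.

\begin{lemma}[Gaussian Sketch]\label{lem:jl}
Let $\Sigma\succeq0$ be fixed, let $G$ be a $k$-sketch, and let $\delta\in(0,1]$. Then $|\Tr(G^\top\Sigma G)-\Tr\Sigma|\le\delta\Tr\Sigma$ with probability at least $1-2e^{-k\delta^2/16}$.
\end{lemma}
\begin{proof}
For weights $a_j\ge0$ and independent standard Gaussians $g_j$, \cite[Lemma~1]{LM00} gives $|\sum_ja_j(g_j^2-1)|\le2\|a\|_2\sqrt x+2\|a\|_\infty x$ with probability at least $1-2e^{-x}$. By rotation invariance, $\Tr(G^\top\Sigma G)$ is distributed as $\sum_j a_jg_j^2$ with $\sum_ja_j=\Tr\Sigma$, $\|a\|_2\le\Tr\Sigma/\sqrt k$ and $\|a\|_\infty\le\Tr\Sigma/k$. Take $x=k\delta^2/16$.
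\end{proof}

The next lemma is a standard consequence of the Lieb--Thirring inequality. It is proved in Appendix~\ref{sec:omitted}.

\begin{lemma}[Growth of the Schatten Norm]\label{lem:schatten}
Let $p\ge1$ be an integer and $\delta\in(0,1]$. Let $M\succeq(p/\delta)I$ and $0\preceq D\preceq I$ be $n\times n$ matrices, and put $\rho=M^{p-1}/\Tr M^{p-1}$. Then
\[
\|M+D\|_p\le\|M\|_p+(1+\delta)\,n^{1/p}\,\ip{D}{\rho}.
\]
\end{lemma}

\section{Algorithms for Restricting Updates}\label{sec:alg}

As in~\cite{BKS23,AS24}, it is enough to solve a threshold version of the problem. We state it with a general approximation factor, because we will solve it first crudely and then accurately.

\begin{problem}[$\Cover(\alpha)$]\label{prob:cover}
Given a stream of shrinking matrices $A_1,A_2,\dots$ of size $O(N)$, maintain a matrix $Q$ explicitly such that
\[
\|Q\|_\F^2\le\alpha\qquad\text{and}\qquad\|Q\|_{A_i}^2\ge1\ \text{ for all }i .
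\]
At any point the algorithm may instead halt and output a vector $x\ge0$ with $\|x\|_1=1$ and $\sum_ix_iA_i\preceq I$, where the $A_i$ have their current values.
\end{problem}

\begin{theorem}\label{thm:decision}
For $\eps\in(0,1]$, $\Cover(1+\eps)$ can be solved w.h.p.\ in total time $\Otil(N/\eps^5)$, with a matrix $Q$ that has $O(\eps^{-2}\log N)$ columns.
\end{theorem}

The following reduction is a geometric search over thresholds, carried out in Appendix~\ref{sec:omitted}.

\begin{lemma}\label{lem:reduction}
Theorem~\ref{thm:decision} implies Theorem~\ref{thm:main}.
\end{lemma}

Algorithm~\ref{alg:main} is the algorithm for Theorem~\ref{thm:decision}. It works in phases. A phase runs the power method once to get a tentative solution $Q_1$, which then stays fixed. The amounts by which $Q_1$ misses the constraints are made up by a crude solver, that is, an algorithm for $\Cover(\alpha)$ with polylogarithmic $\alpha$. The phase ends when the crude solver halts.

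\begin{algorithm}[ht]
\caption{Solving $\Cover(1+\eps)$, given a solver for $\Cover(\alpha)$}\label{alg:main}
\begin{algorithmic}[1]
\State $\delta\gets\eps/8$; \ $p\gets$ the least odd integer $\ge 2\ln(n)/\delta$; \ $c\gets p/\delta$; \ $\beta\gets\delta/\alpha$; \ $w\gets0$
\For{phase $=1,\dots,\lceil p/\beta\rceil$}
\State $M\gets cI+\sum_iw_iA_i$ \Comment{implicit; uses the $A_i$ at the start of the phase}
\State $W\gets M^{(p-1)/2}G$, for a fresh $\Theta(\delta^{-2}\log N)$-sketch $G$ \label{line:power}
\State $Q_1\gets(1+\delta)^{3/2}\,W/\|W\|_\F$
\State start a fresh solver for $\Cover(\alpha)$, and call its output $Q_2$
\While{the solver has not halted} \Comment{first for existing matrices, then for new events}
\State maintain the deficits $d_i=1-\|Q_1\|_{A_i}^2$
\State once $d_i>0$, give the solver the shrinking matrix $(\beta/d_i)A_i$ and all its updates
\State maintain $Q=[\,Q_1,\ \sqrt\beta\,Q_2\,]$
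\EndWhile
\State let $x$ be the output of the solver; \ $z_i\gets\beta x_i/d_i$ if $x_i>0$, and $z_i\gets0$ otherwise
\State $w\gets w+z$
\EndFor
\State halt and output $w/\|w\|_1$
\end{algorithmic}
\end{algorithm}

\subsection{Proof Overview}

A short potential argument shows that $O(\alpha\eps^{-2}\log n)$ phases suffice. So the main task is to construct the crude solver.

\begin{lemma}[Key Lemma]\label{lem:key}
For some explicit $\alpha=O(\log^6N)$, $\Cover(\alpha)$ can be solved w.h.p.\ in total time $\Otil(N)$, with a matrix $Q$ that has $O(\log N)$ columns.
\end{lemma}

The crude solver imitates the greedy algorithm for set cover. That algorithm repeatedly buys enough sets to halve the largest number of uncovered elements in any one set. For an SDP, the analogue of this number is the operator norm of the sum of the uncovered constraints. The next lemma performs one halving dynamically. From now on, let
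\[
L=\lceil\log_2n\rceil,\qquad K=2L+4 .
\]

\begin{lemma}[Halving Lemma]\label{lem:halving}
Let $m=\Otil(N)$ be a given positive integer and let $h=\lceil\log_2m\rceil+1$. Consider a stream of size $\Otil(N)$ with at most $m$ shrinking matrices, called \emph{items}. Suppose that the values of the items at their creation are each $\preceq I$, and that the sum of these values is $\preceq2K\cdot I$.

There is a data structure, the \emph{cascade}, that maintains a matrix $Z$ with $n$ rows and $\Otil(m)$ columns, and that may irrevocably \emph{release} an item at any event concerning that item. W.h.p., the following hold at all times.
\begin{enumerate}[(a),itemsep=0pt]
\item Every item $B$ that has not been released satisfies $\|Z\|_B^2\ge1$.
\item $\|Z\|_\F^2\le32K^2h^2m$.
\item The released items, each taken at the time of its release, have sum $\preceq K\cdot I$.
\end{enumerate}
The total time is $\Otil(N)$. This includes listing the initial non-zero entries of $Z$ and all additive changes to its entries.
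\end{lemma}

Here is the idea. Items move through layers $0,1,\dots,L$ and are released after the last one. Each item $B$ carries an $n\times n$ matrix $U$, its \emph{label}, which is initially $I$. It stays in layer $\ell$ as long as its \emph{energy} $\|U\|_B^2$ is above a threshold $\theta_\ell$. The thresholds halve from one layer to the next, from $n/m$ down to at most $1/m$. Each layer $\ell\ge1$ has an $n\times n$ \emph{register} $H$, which is initially $0$. An arriving item takes the current register as its new label, and moves the register towards its old label:
\begin{equation}\label{eq:exchange}
(U,\ H)\ \gets\ \bigl(H,\ H+B(U-H)\bigr).
\end{equation}
The proof consists of three observations.

\begin{enumerate}
\item \emph{Labels remember every direction.} Fix a unit vector $u$, and call $\|Uu-u\|_B^2$ the error of an item. Initially there is no error. The LMS energy inequality shows that a layer adds at most $1$ to the \emph{total} error, in whatever order the items arrive. Shrinking an item can only reduce its error. So the released items have total error at most $L$, while their total energy is $O(1)$. By the triangle inequality, $\sum u^\top Bu=O(L)$ over the released items. This is (c), and it never uses commutativity.

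\item \emph{All labels of a layer can be paid for together.} The labels in a layer are snapshots of one register. The squared movement of the register is bounded in terms of the energy of the arriving items, which is small because they have just left the previous layer. Each snapshot is a sum of at most $h$ increments over dyadic intervals, and we put these increments into $Z$. This gives (a) and (b).

\item \emph{No sketch influences what it measures.} We store only sketches of labels and registers. Reusing a sketch is normally dangerous, since decisions based on it affect the matrices that it must later measure. Here each layer makes its decisions with its own sketch, and these decisions affect only later layers.
\end{enumerate}

The proofs follow in top-down order. Section~\ref{sec:boost} proves Theorem~\ref{thm:decision} from the Key Lemma, Section~\ref{sec:key} proves the Key Lemma from the Halving Lemma, and Section~\ref{sec:halving} proves the Halving Lemma.

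\subsection{Proof of Theorem~\ref{thm:decision} assuming the Key Lemma~\ref{lem:key}}\label{sec:boost}

Run Algorithm~\ref{alg:main} with the solver of Lemma~\ref{lem:key}. A newly created matrix has $w_i=0$.

Consider one phase, and condition on all coins used before it. This fixes $M$ and the remaining part of the stream. Since $Q_1$ does not change during the phase, each $d_i$ is non-decreasing. So once $d_i>0$, the matrix $(\beta/d_i)A_i$ is indeed a shrinking matrix. The stream given to the solver has size $O(N)$ and is determined by $G$, so it is independent of the coins of the solver. Hence w.h.p.\ the solver is correct in every phase, and we assume this below.

\paragraph{Correctness while running.}
If $d_i\le0$, then $\|Q\|_{A_i}^2\ge\|Q_1\|_{A_i}^2\ge1$. If $d_i>0$, the solver guarantees $(\beta/d_i)\|Q_2\|_{A_i}^2\ge1$, and so $\|Q\|_{A_i}^2\ge(1-d_i)+d_i=1$. Moreover,
\[
\|Q\|_\F^2\le(1+\delta)^3+\beta\alpha\le1+8\delta=1+\eps .
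\]

\paragraph{Correctness on halting.}
Define, in terms of the current matrices, the potential
\[
\Phi=\Bigl\|cI+\sum_iw_iA_i\Bigr\|_p-c-\|w\|_1 .
\]
The choice of $p$ gives $n^{1/p}\le e^{\delta/2}\le1+\delta$. So initially $\Phi=c(n^{1/p}-1)\le c\delta=p$.

\begin{claim}\label{cl:drop}
W.h.p., every completed phase decreases $\Phi$ by at least $\beta$.
\end{claim}
\begin{proof}
Condition again on the coins used before the phase. Let $q=(p-1)/2$ and $\rho=M^{2q}/\Tr M^{2q}$. The matrices of the stream take $O(N)$ values $A$ in total, and these values are independent of $G$. Apply Lemma~\ref{lem:jl} with accuracy $\delta/3$ to $M^{2q}$ and to every $M^qAM^q$. Since $(1+\delta/3)/(1-\delta/3)\le1+\delta$, w.h.p.\ each of these values satisfies
\begin{equation}\label{eq:outerjl}
\ip{A}{\rho}=\frac{\Tr(M^qAM^q)}{\Tr M^{2q}}\le(1+\delta)\frac{\|W\|_A^2}{\|W\|_\F^2}=\frac{\|Q_1\|_A^2}{(1+\delta)^2}.
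\end{equation}

Now let $A_i$ and $d_i$ denote the values at the end of the phase, and put $D=\sum_iz_iA_i$. The guarantee on the output $x$ of the solver says exactly that
\[
D\preceq I\qquad\text{and}\qquad\sum_iz_id_i=\beta .
\]
The matrices have only decreased during the phase, so $cI+\sum_i(w_i+z_i)A_i\preceq M+D$. By Lemma~\ref{lem:schatten} and \eqref{eq:outerjl},
\[
\|M+D\|_p-\|M\|_p\le(1+\delta)^2\ip{D}{\rho}\le\sum_iz_i\|Q_1\|_{A_i}^2=\sum_iz_i(1-d_i)=\|z\|_1-\beta .
\]
Since $\|w\|_1$ grows by $\|z\|_1$, the claim follows.
\end{proof}

After $\lceil p/\beta\rceil$ phases we therefore have $\Phi\le0$, and hence
\[
c+\lambda_{\max}\Bigl(\sum_iw_iA_i\Bigr)\le\Bigl\|cI+\sum_iw_iA_i\Bigr\|_p\le c+\|w\|_1 .
\]
As $w\neq0$, the vector $w/\|w\|_1$ is a valid output.

\paragraph{Runtime.}
By Lemma~\ref{lem:access}, a product of $M$ with a vector costs $\Otil(N)$. So Line~\ref{line:power} costs $\Otil(Np/\delta^2)=\Otil(N/\eps^3)$. Maintaining the deficits costs $\Otil(N/\eps^2)$ per phase, and the solver costs $\Otil(N)$ per phase. There are $\lceil p\alpha/\delta\rceil=\Otil(1/\eps^2)$ phases, so the total time is $\Otil(N/\eps^5)$. This proves Theorem~\ref{thm:decision}. \qed

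\subsection{Proof of the Key Lemma~\ref{lem:key}: A Chain of Cascades}\label{sec:key}

Increasing $N$ by a constant factor, we may assume that the stream has size at most $N$. Set
\[
S=\lceil\log_2(nN)\rceil,\qquad \xi_s=2^{s-S}\quad(s=0,\dots,S).
\]
The algorithm has \emph{stages} $0,\dots,S$. Stage $s$ records the set $\mathcal I_s$ of all indices that have ever arrived there. Each stage $s<S$ also owns a cascade with parameter $m_s=2K\min\{N,1/\xi_s\}$, independent coins, and output $Z_s$.

An index $i$ \emph{waits} as long as $\Tr A_i\ge n$. As soon as $\Tr A_i<n$, we call $\textsc{Arrive}(i,0)$ of Algorithm~\ref{alg:chain}. Each update of $A_i$ is first passed to all items created so far for $i$, one item at a time, whether or not they have been released. Any resulting arrivals are processed afterwards. Since $\xi_S=1$, the first arrival at stage $S$ makes the algorithm halt.

\begin{algorithm}[ht]
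\caption{Moving a constraint along the chain}\label{alg:chain}
\begin{algorithmic}[1]
\Procedure{Arrive}{$i,s$}
\State add $i$ to $\mathcal I_s$
\If{$|\mathcal I_s|=1/\xi_s$}
\State halt and output $x$, where $x_j=\xi_s$ for $j\in\mathcal I_s$ and $x_j=0$ otherwise
\EndIf
\State create $2K$ items in cascade $s$, each equal to the shrinking matrix $\xi_sA_i$
\State as soon as all $2K$ of them have been released, call \Call{Arrive}{$i,s+1$}
\EndProcedure
\end{algorithmic}
\end{algorithm}

The output is $Q=\sqrt2\,Z\,\Xi$, where
\[
Z=\bigl[\,I/\sqrt n,\ \sqrt{\xi_0}\,Z_0,\ \dots,\ \sqrt{\xi_{S-1}}\,Z_{S-1}\,\bigr]
\]
and $\Xi$ is an independent $\Theta(\log N)$-sketch with one row for each of the $\Otil(N)$ columns of $Z$.

For $i\in\mathcal I_s$, let $A_i^{s}$ be the value of $A_i$ when $i$ arrived at stage $s$.

\begin{claim}\label{cl:chain}
W.h.p., every cascade satisfies the conclusions of Lemma~\ref{lem:halving}, and for all $s$ and at all times,
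\begin{equation}\label{eq:invariant}
\xi_s\sum_{i\in\mathcal I_s}A_i^{s}\preceq I .
\end{equation}
\end{claim}
\begin{proof}
For the analysis, extend the run as follows: a halt at stage $s$ shuts down only the stages $s,s+1,\dots,S$, and the earlier stages continue. The true run is a prefix of the extended one. In the extended run, the stream received by cascade $s$ is determined by the input and by the coins of cascades $0,\dots,s-1$. It is therefore independent of the coins of cascade $s$.

We use induction on $s$. For $s=0$ there are at most $N$ indices, each has $A_i^0\preceq nI$, and $\xi_0\le1/(nN)$. So \eqref{eq:invariant} holds.

Let $s<S$, and condition on coins of the earlier cascades for which \eqref{eq:invariant} holds for $s$. Cascade $s$ receives at most $m_s$ items, in a stream of size $O(KN)$. By \eqref{eq:invariant}, each item is $\preceq I$ at its creation, and the sum of these values is $\preceq2K\cdot I$. So Lemma~\ref{lem:halving} applies. If $i\in\mathcal I_{s+1}$, then all $2K$ items of $i$ were released, and each of them was $\succeq\xi_sA_i^{s+1}$ at its release. Part (c) of the lemma gives
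\[
2K\,\xi_s\sum_{i\in\mathcal I_{s+1}}A_i^{s+1}\preceq K\cdot I .
\]
Since $\xi_{s+1}=2\xi_s$, this is \eqref{eq:invariant} for $s+1$.
\end{proof}

\paragraph{Correctness.}
If the algorithm halts at stage $s$, then $\|x\|_1=1$. Moreover $\sum_ix_iA_i\preceq I$, by \eqref{eq:invariant} and because $A_i\preceq A_i^s$.

Suppose that it has not halted. If $i$ is waiting, then $\|Z\|_{A_i}^2\ge\Tr A_i/n\ge1$. Otherwise $i$ has an unreleased item in some cascade $s$, and part (a) gives $\|Z\|_{A_i}^2\ge\xi_s\|Z_s\|_{A_i}^2\ge1$. Let $\bar h=\lceil\log_2(2KN)\rceil+1$. Part (b) and the bound $\xi_sm_s\le2K$ give
\[
\|Z\|_\F^2\le1+64\,SK^3\bar h^2 .
\]
The sketch $\Xi$ has no effect on $Z$. Apply Lemma~\ref{lem:jl} with $\delta=1/2$ to the $O(N^2)$ matrices $Z^\top A_iZ$ and $Z^\top Z$ that occur after the events of the stream. W.h.p.\ we get $\|Q\|_{A_i}^2\ge\|Z\|_{A_i}^2\ge1$ and $\|Q\|_\F^2\le3\|Z\|_\F^2$ at all times. So the algorithm solves $\Cover(\alpha)$ with
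\[
\alpha=3\,(1+64\,SK^3\bar h^2)=O(\log^6N).
\]

\paragraph{Runtime.}
Maintaining the traces costs $\Otil(N)$, and so does each of the $S$ cascades. A change to one entry of $Z$ changes one row of $Q$, at cost $O(\log N)$, and there are $\Otil(N)$ such changes. This proves Lemma~\ref{lem:key}. \qed

\subsection{Proof of the Halving Lemma~\ref{lem:halving}}\label{sec:halving}

We first describe and analyze the cascade in terms of $n\times n$ labels and registers. These matrices are never formed; the implementation is given at the end of the section.

\subsubsection*{Setting Up the Cascade}

Let $G_0,\dots,G_L$ be independent $k$-sketches with $n$ rows, where $k=\Theta(\log N)$. Define the thresholds
\[
\theta_\ell=2^{-\ell}\,n/m\qquad(\ell=0,\dots,L),
\]
so that $\theta_L\le1/m$. The registers $H^{1},\dots,H^{L}$ are initially zero. Each event is handled by Algorithm~\ref{alg:cascade}. Only the item concerned is touched. In particular, a label is a copy, and it is not affected by later changes of the register.

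\begin{algorithm}[ht]
\caption{The cascade, on an event concerning the item $B$ with layer $\ell$ and label $U$}\label{alg:cascade}
\begin{algorithmic}[1]
\If{the event creates $B$}
\State $\ell\gets0$; \ $U\gets I$
\EndIf
\While{$B$ has not been released \textbf{and} $\|UG_\ell\|_B^2\le\theta_\ell$}\label{line:test}
\If{$\ell=L$}
\State release $B$
\Else
\State $\ell\gets\ell+1$ \Comment{$B$ arrives in the next layer}
\State $(U,\ H^{\ell})\gets\bigl(H^{\ell},\ H^{\ell}+B(U-H^{\ell})\bigr)$ \Comment{simultaneous assignment}\label{line:exchange}
\EndIf
\EndWhile
\end{algorithmic}
\end{algorithm}

For a layer $\ell\ge1$, number the arrivals $j=1,2,\dots$ in order of time. There are at most $m$ of them, because an item arrives in a layer at most once. Let $H^\ell_j$ be the register after the $j$-th arrival, with $H^\ell_0=0$. Let $\mathcal J$ be the family of dyadic intervals in $\{1,\dots,2^{h-1}\}$. It has fewer than $4m$ members, and every index lies in exactly $h$ of them. Every prefix of $\{1,\dots,2^{h-1}\}$ is a disjoint union of at most $h$ of them. For $J\in\mathcal J$, define
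\[
D^\ell_J=\sum_{j\in J}\bigl(H^\ell_j-H^\ell_{j-1}\bigr),
\]
where the sum includes only arrivals that have already happened. The output $Z$ is the horizontal concatenation of the blocks
\begin{equation}\label{eq:Z}
\frac{G_0}{\sqrt{\theta_0}}\qquad\text{and}\qquad\sqrt{\frac{h}{\theta_\ell}}\;D_J^\ell\,G_\ell\quad(1\le\ell\le L,\ J\in\mathcal J).
\end{equation}

\subsubsection*{Helper Lemmas}

The first lemma is the LMS energy inequality~\cite{HSK96}, in the matrix form that we need.

\begin{lemma}[Energy Inequality]\label{lem:energy}
Let $0\preceq B_j\preceq I$ for $j=1,\dots,t$. Let $U_1,\dots,U_t$ and $V$ be matrices (or vectors) of the same shape, with $n$ rows. Put $H_0=0$ and $H_j=H_{j-1}+B_j(U_j-H_{j-1})$. Then
\[
\sum_{j=1}^t\|H_{j-1}-V\|_{B_j}^2\le\|V\|_\F^2+\sum_{j=1}^t\|U_j-V\|_{B_j}^2 .
\]
\end{lemma}
\begin{proof}
We have $H_j-V=(I-B_j)(H_{j-1}-V)+B_j(U_j-V)$. Write this in an orthonormal eigenbasis of $B_j$, and apply to each entry the inequality $((1-\lambda)a+\lambda a')^2\le(1-\lambda)a^2+\lambda a'^2$, which holds for $\lambda\in[0,1]$. This gives
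\[
\|H_j-V\|_\F^2\le\|H_{j-1}-V\|_\F^2-\|H_{j-1}-V\|_{B_j}^2+\|U_j-V\|_{B_j}^2 .
\]
Sum over $j$ and use $H_0=0$.
\end{proof}

The second lemma says that the sketches are accurate, although the run depends on them.

\begin{lemma}[Accuracy of the Sketches]\label{lem:accurate}
W.h.p., the following hold at all times.
\begin{enumerate}[(i),itemsep=0pt]
\item When an item $B$ with label $U$ leaves layer $\ell$, by moving on or by being released, it has $\|U\|_B^2\le2\theta_\ell$.
\item $\|G_0\|_\F^2\le2n$, and $\sum_{J}\|D^\ell_JG_\ell\|_\F^2\le2\sum_J\|D_J^\ell\|_\F^2$ for every $\ell\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Define the \emph{log} of layer $\ell$ to be the list, over the entire stream, of the items that arrive in layer $\ell$ together with the events at which they do so. The log of layer $0$ is the list of creations, which is fixed. By Line~\ref{line:exchange}, the logs of layers $0,\dots,\ell$ determine all labels held in these layers and all values of their registers. An item with label $U$ in layer $\ell$ leaves at the first event, from its arrival onwards, at which $\|UG_\ell\|_B^2\le\theta_\ell$. So the log of layer $\ell+1$ is determined by the logs of layers $0,\dots,\ell$ and by $G_\ell$. By induction, the labels held in layer $\ell$ and all values of the matrices $D^\ell_J$ are functions of $G_0,\dots,G_{\ell-1}$ alone.

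Fix $\ell$ and condition on $G_0,\dots,G_{\ell-1}$. The following $N^{O(1)}$ psd matrices are now fixed, and $G_\ell$ is independent of them:
\begin{itemize}[itemsep=0pt]
\item $U^\top BU$, where $U$ is the label of an item in layer $\ell$ and $B$ is any value that this item takes;
\item all values of $\sum_J(D^\ell_J)^\top D^\ell_J$ if $\ell\ge1$, and the matrix $I$ if $\ell=0$.
\end{itemize}
Apply Lemma~\ref{lem:jl} to each of them with $\delta=1/2$. The first family gives $\|U\|_B^2\le2\|UG_\ell\|_B^2$, which implies (i) by the test in Line~\ref{line:test}. The second family gives (ii).
\end{proof}

\subsubsection*{Proof of Lemma~\ref{lem:halving}}

Assume the conclusions of Lemma~\ref{lem:accurate}, and fix a time at which an event has been fully processed.

\paragraph{(a) Unreleased items are covered.}
Let $B$ be an unreleased item in layer $\ell$, with label $U$. The test in Line~\ref{line:test} failed after the last event concerning $B$, so $\|UG_\ell\|_B^2>\theta_\ell$. If $\ell=0$, then $U=I$, and the first block in \eqref{eq:Z} gives $\|Z\|_B^2>1$.

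Otherwise $B$ was the $j$-th arrival in layer $\ell$ for some $j$, and $U=H^\ell_{j-1}$. Partition $\{1,\dots,j-1\}$ into a family $\mathcal J'$ of at most $h$ dyadic intervals. Then $U=\sum_{J\in\mathcal J'}D^\ell_J$. By the triangle and Cauchy--Schwarz inequalities,
\[
\theta_\ell<\|UG_\ell\|_B^2\le h\sum_{J\in\mathcal J'}\|D^\ell_JG_\ell\|_B^2\le\theta_\ell\,\|Z\|_B^2 .
\]

\paragraph{(b) The cover is cheap.}
Fix a layer $\ell\ge1$ and drop the superscript $\ell$. Let $B_j$ be the value of the $j$-th arriving item at its arrival, and let $U_j$ be the label that it brings from layer $\ell-1$. Put $X_j=U_j-H_{j-1}$, so that $H_j-H_{j-1}=B_jX_j$. Since items only shrink, $B_j\preceq I$ and $\sum_jB_j\preceq2K\cdot I$.

An item leaves one layer and arrives in the next at the same event. So Lemma~\ref{lem:accurate}(i) gives $\sum_j\|U_j\|_{B_j}^2\le2\theta_{\ell-1}m=4\theta_\ell m$. By Lemma~\ref{lem:energy} with $V=0$, the same bound holds for $\sum_j\|H_{j-1}\|_{B_j}^2$. Hence
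\[
\sum_j\|X_j\|_{B_j}^2\le2\sum_j\|U_j\|_{B_j}^2+2\sum_j\|H_{j-1}\|_{B_j}^2\le16\,\theta_\ell m .
\]

For $J\in\mathcal J$, the matrix $D_J=\sum_{j\in J}B_jX_j$ is the product of the block row $(B_j^{1/2})_{j\in J}$ and the block column $(B_j^{1/2}X_j)_{j\in J}$. The squared operator norm of the block row is $\|\sum_{j\in J}B_j\|\le2K$. Therefore
\begin{equation}\label{eq:increment}
\|D_J\|_\F^2\le2K\sum_{j\in J}\|X_j\|_{B_j}^2 .
\end{equation}
Each $j$ lies in $h$ intervals, so $\sum_J\|D_J\|_\F^2\le32Kh\,\theta_\ell m$. By Lemma~\ref{lem:accurate}(ii), the blocks of layer $\ell$ contribute at most $64Kh^2m$ to $\|Z\|_\F^2$. The block of layer $0$ contributes at most $2n/\theta_0=2m$. As $L+1\le K/2$, we obtain
\[
\|Z\|_\F^2\le(L+1)\cdot64Kh^2m\le32K^2h^2m .
\]

\paragraph{(c) The released items have a small sum.}
Fix a unit vector $u$. We now index by items rather than by arrivals. Let $\mathcal A_\ell$ be the set of items that have arrived in layer $\ell$ so far, including those that have since left it. Then $\mathcal A_0\supseteq\mathcal A_1\supseteq\dots\supseteq\mathcal A_L$. For $i\in\mathcal A_\ell$, let $B_i^\ell$ be the value of item $i$ at its arrival in layer $\ell$, and let $U_i^\ell$ be the label that it received there. Define the total error
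\[
e_\ell=\sum_{i\in\mathcal A_\ell}\|U_i^\ell u-u\|_{B_i^\ell}^2 .
\]
All labels in layer $0$ equal $I$, so $e_0=0$. For $\ell\ge1$, multiply the recurrence for the register $H^\ell$ by $u$ on the right, and apply Lemma~\ref{lem:energy} with $V=u$. The new label of an item is the value of the register just before its arrival, so the left-hand side in that lemma is $e_\ell$. We get
\[
e_\ell\le1+\sum_{i\in\mathcal A_\ell}\|U_i^{\ell-1}u-u\|_{B_i^\ell}^2\le1+e_{\ell-1}.
\]
The second inequality uses $B_i^\ell\preceq B_i^{\ell-1}$ and $\mathcal A_\ell\subseteq\mathcal A_{\ell-1}$. It does not matter that the two layers may receive their items in different orders. Thus $e_L\le L$.

Let $\mathcal R\subseteq\mathcal A_L$ be the set of released items, and let $B_i^{*}\preceq B_i^L$ be the value of item $i$ at its release. Since $u$ is a unit vector, Lemma~\ref{lem:accurate}(i) gives
\[
\|U_i^Lu\|_{B_i^*}^2\le\|U_i^L\|_{B_i^*}^2\le2\theta_L\le2/m .
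\]
Therefore
\[
\sum_{i\in\mathcal R}u^\top B_i^*u\le2\sum_{i\in\mathcal R}\|U_i^Lu-u\|_{B_i^*}^2+2\sum_{i\in\mathcal R}\|U_i^Lu\|_{B_i^*}^2\le2L+4=K .
\]
The conclusions of Lemma~\ref{lem:accurate} do not involve $u$, so this holds for all unit vectors simultaneously. This is (c).

\paragraph{Implementation and runtime.}
Let $\mathbf G=[G_0,\dots,G_L]$, which has $O(\log^2N)$ columns. For each layer we store $H^\ell\mathbf G$. For each item $B$ we store only the rows of $U\mathbf G$ that lie in $\supp(B)$. Initializing the sketches and the registers takes time $\Otil(n)$, and creating an item takes time $\Otil(s(B))$.

To execute Line~\ref{line:exchange}, we compute the increment $B(U\mathbf G-H^\ell\mathbf G)$. By Lemma~\ref{lem:access}, this needs only the rows in $\supp(B)$, takes time $\Otil(s(B))$, and gives a matrix that vanishes outside these rows. We copy these rows of $H^\ell\mathbf G$ to form the new label, and then add the increment to $H^\ell\mathbf G$. The part of the increment that belongs to $G_\ell$, scaled by $\sqrt{h/\theta_\ell}$, is the change to each of the $h$ blocks of $Z$ whose interval contains the index of this arrival. No other block changes. An item executes Line~\ref{line:exchange} at most $L$ times.

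While an item stays in a layer, its label is fixed. So by Lemma~\ref{lem:access}, the quantity $\|UG_\ell\|_B^2$ in Line~\ref{line:test} is initialized in time $\Otil(s(B))$ and maintained in time $\Otil(1)$ per unit of update size. Summing over all items, the total time is $\Otil(N)$. This completes the proof of Lemma~\ref{lem:halving}, and with it the proof of Theorem~\ref{thm:main}. \qed

\section{Extension to a Growing Cost Matrix}\label{sec:cost}

We prove Theorem~\ref{thm:cost} by a reduction to Theorem~\ref{thm:decision}.

\paragraph{High-level idea.}
As $C$ grows, $I-C/\chi$ shrinks, so it can be treated as one more constraint. Two extra coordinates force a dual solution to put about half of its weight on this constraint.

\begin{lemma}\label{lem:costthreshold}
In the setting of Theorem~\ref{thm:cost}, fix the update sequence and a threshold $\tau>0$. There is an algorithm with total time $\Otil(N\chi^5/\eps^5)$ that w.h.p.\ maintains a feasible $Y$ with $\ip{C}{Y}\le\tau$ until it halts. On halting, it outputs $y\ge0$ with $\sum_iy_iA_i\preceq C$ and $b^\top y\ge(1-\eps/4)\tau$. The matrix $Y$ is an explicit scalar times $QQ^\top$, where $Q$ has $O(\eps^{-2}\log N)$ columns.
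\end{lemma}
\begin{proof}
Let $\eta=\eps/(64\chi)$, $\sigma=2/(1+2\eta)$ and $\tau'=(1-\eps/8)\tau$. Run the algorithm for $\Cover(1+\eta)$ on the following block-diagonal matrices of dimension $n+2$:
\[
\widehat A_0=\sigma\Bigl[\Bigl(I-\frac C\chi\Bigr)\oplus1\oplus0\Bigr],\qquad
\widehat A_i=\sigma\Bigl[\frac{\tau' A_i}{\chi b_i}\oplus0\oplus1\Bigr]\quad(i\ge1).
\]
They are shrinking matrices in the sense of Definition~\ref{def:stream}, and the stream has size $O(N)$. By Theorem~\ref{thm:decision}, the time is $\Otil(N/\eta^5)$.

Suppose that the algorithm is running, with output $\widehat Q$. Let $Y'$ be the top-left $n\times n$ block of $\sigma\widehat Q\widehat Q^\top$, and let $a_0,a_1$ be its last two diagonal entries. Then $\Tr Y'+a_0+a_1\le\sigma(1+\eta)<2$. The constraints for $\widehat A_0$ and $\widehat A_i$ give, respectively,
\[
\frac{\ip{C}{Y'}}{\chi}\le\Tr Y'+a_0-1<1-a_1,\qquad\frac{\tau'\ip{A_i}{Y'}}{\chi b_i}\ge1-a_1 .
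\]
In particular $a_1<1$, and $Y''=\tau' Y'/(\chi(1-a_1))$ is feasible with $\ip{C}{Y''}\le\tau'$.

The matrix $Y''$ equals $\zeta\,Q'Q'^\top$, where $Q'$ consists of the first $n$ rows of $\widehat Q$ and the scalar $\zeta$ is maintained along with $a_1$. To reduce the number of columns, let $\delta=\eps/16$ and maintain $Q=Q'\Xi$ for an independent $\Theta(\delta^{-2}\log N)$-sketch $\Xi$. Output $Y=\zeta\,QQ^\top/(1-\delta)$. By Lemma~\ref{lem:jl}, w.h.p.\ $Y$ is feasible at all times, and its cost is at most
\[
\frac{1+\delta}{1-\delta}\,\tau'=\frac{(1+\delta)(1-2\delta)}{1-\delta}\,\tau\le\tau .
\]
Sketching need only be applied to the block $Q_1$ of Algorithm~\ref{alg:main}, since the other block has $O(\log N)$ columns and can be kept as it is; the same estimates then hold. For that block, $W\Xi=M^{(p-1)/2}G\,\Xi$ is computed once per phase, at cost $\Otil(n\eta^{-2}\eps^{-2})$. Over the $\Otil(\eta^{-2})$ phases this is $\Otil(N\eta^{-4}\eps^{-2})$ if $\Xi$ is applied directly. To stay within the stated bound, we instead take for $\Xi$ a fast Johnson--Lindenstrauss transform~\cite{AC09}, or a sparse one~\cite{KN14}. The latter has $O(\delta^{-2}\log N)$ columns and $O(\delta^{-1}\log N)$ non-zeros per row, and preserves the squared norm of any fixed vector up to $1\pm\delta$ w.h.p. Applying this to the eigenvectors of $\Sigma$ gives the conclusion of Lemma~\ref{lem:jl}. With this choice the cost is $\Otil(n\eta^{-2}\eps^{-1})$ per phase, and $\Otil(N/\eta^5)$ in total.

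Now suppose that the algorithm halts with output $x$, and put $v=\sigma x$. The last two diagonal entries of $\sum_{i\ge0}x_i\widehat A_i\preceq I$ give $v_0\le1$ and $\sum_{i\ge1}v_i\le1$. These two numbers add up to $\sigma\ge2-4\eta$, so each is at least $1-4\eta$. The top-left block gives
\[
\sum_{i\ge1}\frac{\tau' v_i}{b_i}A_i\preceq\chi(1-v_0)I+v_0C\preceq(1+4\eta\chi)\,C .
\]
Hence $y_i=\tau' v_i/(b_i(1+4\eta\chi))$ is feasible, and
\[
b^\top y\ge\tau'\,\frac{1-4\eta}{1+4\eta\chi}\ge\tau'(1-8\eta\chi)=(1-\eps/8)^2\tau\ge(1-\eps/4)\tau .\qedhere
\]
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:cost}.}
Follow the proof of Lemma~\ref{lem:reduction} in Appendix~\ref{sec:omitted}, but in each epoch run Lemma~\ref{lem:costthreshold} with $\tau=(1+\eps)\,b^\top y$. A feasible $y$ stays feasible when $C$ grows. The vector $e_i/\Tr A_i$ used there is feasible because $C\succeq I$, and the feasible matrix $\mu I$ used there has cost at most $n\chi\mu$. Each completed epoch multiplies the value of $y$ by at least $(1+\eps)(1-\eps/4)\ge1+\eps/2$. So there are $O(\eps^{-1}\log(n\chi\kappa))$ epochs, each of cost $\Otil(N\chi^5/\eps^5)$. The rest of that proof is unchanged, with $n\chi$ in place of $n$. \qed

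\section{Conclusion and Open Problems}\label{sec:open}

\paragraph{Restricting Updates.}
Theorem~\ref{thm:main} shows that, under restricting updates, a covering SDP with any number of constraints can be maintained with polylogarithmic overhead for fixed $\eps$ and polynomially bounded $\kappa$. The exponents are large. It would be interesting to match the $\eps^{-3}$ dependence that \cite{BKS23} obtain for LPs.

\paragraph{Adaptive Adversaries.}
Our guarantee does not extend to an adversary who sees the primal solution $Q$. The conditional lower bound of~\cite{AS24}, which applies to a class of algorithms, suggests that this setting is harder even for one constraint. Randomness enters our algorithm only through sketching. Can the value and the dual solution be maintained quickly without it?

\paragraph{Relaxing Updates.}
We have not treated updates that increase the $A_i$. For one constraint this is the incremental maximum eigenvalue problem, which \cite{AS24} expect to be hard. Our proof needs the matrices to decrease, most visibly in the inequality $e_\ell\le1+e_{\ell-1}$.

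\paragraph{Other Positive SDPs.}
We have also not treated programs of the form $\max\{\Tr Y:\ip{A_i}{Y}\le b_i,\ Y\succeq0\}$. As discussed in~\cite{AS24}, a width-independent near-linear-time static solver would be needed first.

\appendix
\section{Omitted Proofs}\label{sec:omitted}

\subsection*{Proof of Lemma~\ref{lem:reduction}}

The algorithm holds a vector $y$ that is feasible for \eqref{eq:pack}, initially $y=0$. A new constraint gets the coordinate $0$. Under (U1)--(U3), $y$ stays feasible and $b^\top y$ does not decrease. The run is divided into \emph{epochs}, each of which proceeds as follows.

\begin{enumerate}
\item Compute $\mu=\max_ib_i/\Tr A_i$, and let $i$ attain the maximum. The vector $e_i/\Tr A_i$, where $e_i$ is the $i$-th standard basis vector, is feasible for \eqref{eq:pack} and has value $\mu$. If $\mu>b^\top y$, replace $y$ by this vector. The matrix $\mu I$ is feasible for \eqref{eq:cover}, so now $b^\top y\ge\mu\ge\OPT/n$.

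\item Fix $\tau=(1+\eps/3)\,b^\top y$. With fresh coins, run the algorithm for $\Cover(1+\eps/3)$ on the shrinking matrices $(\tau/b_i)A_i$. Give it the existing constraints first and then the subsequent updates. While it runs with output $Q'$, report $y$ and $Q=\sqrt\tau\,Q'$. Then $\ip{A_i}{QQ^\top}\ge b_i$ for all $i$, and
\[
\Tr(QQ^\top)\le(1+\eps/3)\,\tau\le(1+\eps)\,b^\top y .
\]

\item When it halts with output $x$, set $y_i=\tau x_i/b_i$. This vector is feasible for \eqref{eq:pack} and has value $\tau$. Start the next epoch.
\end{enumerate}

As long as all runs in Step~2 are correct, the value of $y$ grows by a factor of at least $1+\eps/3$ per epoch. It starts at $\OPT_{\rm start}/n$ or more, and by weak duality it never exceeds the current optimum. So there are $O(\eps^{-1}\log(n\kappa))$ epochs. Each costs $\Otil(N/\eps^5)$, which gives the stated total time. By Step~1, only $O(\eps^{-1}\log n)$ epochs can start between two consecutive updates. So the number of epochs is also $N^{O(1)}$, however large $\kappa$ is.

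It remains to bound the failure probability when the adversary sees $y$; this includes the oblivious case. Fix the coins of the adversary, and condition on everything that happens before Step~2 of some epoch. During Step~2 the reported vector $y$ does not change, except for new zero coordinates. Consider the sequence of updates that the adversary would make if $y$ never changed again. Cut it off before the first update that is illegal or exceeds the size bound $N$. This sequence is independent of the coins of the epoch, and the epoch sees a prefix of it. So Theorem~\ref{thm:decision} applies to each epoch, and a union bound over $N^{O(1)}$ epochs gives success probability at least $1-1/N$. \qed

\subsection*{Proof of Lemma~\ref{lem:schatten}}

The Lieb--Thirring inequality~\cite{LT76} states that $\Tr(M^{1/2}TM^{1/2})^p\le\Tr(M^pT^p)$ for psd matrices $M,T$ and integers $p\ge1$. Put $\Gamma=M^{-1/2}DM^{-1/2}$, so that $0\preceq\Gamma\preceq(\delta/p)I$. For $0\le\lambda\le\delta/p$ we have
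\[
(1+\lambda)^p\le e^{p\lambda}\le1+p\lambda+(p\lambda)^2\le1+(1+\delta)p\lambda .
\]
Hence $(I+\Gamma)^p\preceq I+(1+\delta)p\,\Gamma$. Taking $T=I+\Gamma$ gives
\[
\Tr(M+D)^p\le\Tr\bigl(M^p(I+\Gamma)^p\bigr)\le\Tr M^p+(1+\delta)\,p\,\Tr(M^{p-1}D).
\]
By concavity of $t\mapsto t^{1/p}$,
\[
\|M+D\|_p\le\|M\|_p+(1+\delta)\frac{\Tr(M^{p-1}D)}{\|M\|_p^{p-1}} .
\]
Finally, H\"older's inequality gives $\Tr M^{p-1}\le n^{1/p}\|M\|_p^{p-1}$, so the last fraction is at most $n^{1/p}\ip{D}{\rho}$. \qed

\end{document}
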